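# A Last Vertex Map for Algebras over an Operad in $\mathcal{C}at$ and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal O$ be a $\Sigma$-free operad in $\mathcal Cat$. For each algebra $X$ over the nerve of $\mathcal O$ we enlarge the category of simplices of $X$ to an $\mathcal O$-category $FX$. The last vertex map extends to a homomorphism from the nerve of $FX$ to $X$, which is a weak equivalence by Quillen's Theorem A. This gives a short proof of the theorem of Fiedorowicz, Stelzer and Vogt that $\mathcal O$-categories and $B\mathcal O$-spaces have equivalent homotopy categories. We also recover their rectification of weak product algebras in $\mathcal Cat$.

## 1 Introduction

In [T2] Thomason proved that every connective spectrum comes from a symmetric monoidal category. Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV] introduced $n$-fold monoidal categories and conjectured the corresponding statement for $n$-fold loop spaces. The general result behind both is due to Fiedorowicz, Stelzer and Vogt [FSV2, Theorem 11.2]: for every $\Sigma$-free operad $\mathcal O$ in $\mathcal Cat$, the classifying space functor $B$ induces an equivalence

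$$\mathcal O\text{-}\mathcal Cat[\mathrm{we}^{-1}]\ \simeq\ B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}],\tag{$*$}$$

and these localizations exist without passing to a larger universe.

Their proof, the only one we know for general $\mathcal O$, has two stages. The first, carried out by Fiedorowicz and Vogt [FV1], replaces a $B\mathcal O$-space by a simplicial $\mathcal O$-category. The second removes the simplicial direction. This was done in [FSV1] under a factorization condition on $\mathcal O$. In [FSV2] it is done in general, by passing to weak product algebras and rectifying them with a homotopy colimit over a category of trees. Fiedorowicz and Vogt [FV2] later showed that the obvious realization functors cannot replace this second stage.

In this paper a single construction takes the place of both stages. For an algebra $X$ over the nerve $N\mathcal O$ we define an $\mathcal O$-category $FX$ and a natural weak equivalence of algebras

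$$\varepsilon:NFX\longrightarrow X.$$

The objects of $FX$ are formal products of simplices of $X$. To such a product we attach the free algebra on its factors, which plays the role that the standard simplex plays in the category of simplices $\Delta/X$. Each comma category of the inclusion $\Delta/X\to FX$ turns out to be the category of simplices of a category with a terminal object. That observation is the whole homotopical argument. The proof of $(*)$ uses no trees, bar constructions or weak product algebras, and no result of [FV1], [FSV1] or [FSV2].

The construction draws on several known ideas. The use of $\Delta/X$ as a homotopy inverse of the nerve is due to Quillen (see [I, VI.3]). Presenting an algebra by the finitely generated free algebras mapping to it is standard in the theory begun by Lawvere [La]. The morphisms of $FX$ are those of a Grothendieck construction, as in [T1]. Taking formal products as objects to make an action strict is the usual device of coherence theory, found in general form in Power's paper [P]. The closest constructions we know concern $E_\infty$ structures: Mandell's inverse $K$-theory functor [Man], and the variant of the category of simplices with which Lenz [Le] inverts the nerve of parsummable categories.

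Section 2 fixes notation and lists the classical results we use. We construct $FX$ in Section 3, compare it with $X$ in Section 4, and deduce $(*)$ in Section 5. Section 6, which is not needed for $(*)$, derives the rectification theorem [FSV2, Theorem 8.5].

## 2 Operads and their algebras

Let $\mathcal Cat$ be the category of small categories and $\mathcal Top$ the category of $k$-spaces. Weak equivalences of spaces are weak homotopy equivalences. A simplicial map or a functor is a weak equivalence if it induces one on realizations or classifying spaces. A homomorphism of algebras is a weak equivalence if its underlying map is one, and $\mathrm{we}$ denotes the class of these.

Throughout, $\mathcal O$ is an operad in $\mathcal Cat$ which is *$\Sigma$-free*: $\Sigma_r$ acts freely on the objects of $\mathcal O(r)$ for every $r$. There is no restriction on $\mathcal O(0)$ or $\mathcal O(1)$. We write $\theta(x_1,\dots,x_r)$ for an action and $\psi\circ(\theta_1\oplus\dots\oplus\theta_k)$ for operad composition.

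**2.1 Convention.** The nerve is fully faithful and preserves products, so *we identify a category with its nerve*. In particular the poset $[d]=\{0<\dots<d\}$ is the standard $d$-simplex, and $BA=|A|$. An *algebra* means an $\mathcal O$-algebra in simplicial sets. The category $\mathcal O\text{-}\mathcal Cat$ of *$\mathcal O$-categories* and strict homomorphisms is then the full subcategory of algebras whose underlying simplicial set is a category.

The free algebra on a simplicial set $K$ is
$$\mathbb OK=\coprod_{r\ge0}\mathcal O(r)\times_{\Sigma_r}K^r .$$

**Lemma 2.2.** *If $K$ is a category, so is $\mathbb OK$.*

*Proof.* The group $\Sigma_r$ acts freely on the objects of $\mathcal O(r)\times K^r$. So a chain of $n$ consecutive edges in the quotient simplicial set has exactly one lift once its first vertex has been lifted. Hence the $n$-simplices of the quotient correspond bijectively to such chains. This property characterizes nerves. ∎

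**2.3 The last vertex map.** The *category of simplices* $\Delta/X$ of a simplicial set $X$ has the simplices of $X$ as objects. A morphism from $x\in X_d$ to $y\in X_e$ is an order preserving map $a:[d]\to[e]$ with $a^*y=x$. The *last vertex map* $\lambda:\Delta/X\to X$ sends a chain $x_0\to\dots\to x_n$, with $x_m\in X_{d_m}$, to $c^*x_n$. Here $c:[n]\to[d_n]$ sends $m$ to the image of the last vertex of $[d_m]$.

**2.4 Classical results.** The proof of $(*)$ uses the following facts.

1. The map $\lambda$ is a weak equivalence for every $X$ [H, Theorem 18.9.3].
2. (Theorem A, [Q].) A functor $\iota:C\to D$ of small categories is a weak equivalence if the comma category $\iota/v$ has contractible classifying space for every object $v$ of $D$.
3. Realization and the singular functor $S$ preserve finite products and weak equivalences. The unit and counit of their adjunction are weak equivalences [GJ, Chapter I].
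4. The algebras over a topological operad form a model category with the weak equivalences above [SV, Theorem B]. Hence $B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}]$ exists and has small morphism sets.

The last fact serves only to settle the set-theoretic existence of the localizations.

## 3 The category of words

Let $X$ be an algebra.

**3.1 Words.** A *word* in $X$ is an element of the free algebra, over the operad of sets $\operatorname{ob}\mathcal O$, on the set of all simplices of $X$. Thus it is a $\Sigma_r$-orbit
$$u=[\theta;x_1,\dots,x_r],\qquad r\geq 0,\quad \theta\in\operatorname{ob}\mathcal O(r),\quad x_i\in X_{d_i},$$
where the dimensions $d_i$ are arbitrary.

Choose once and for all one object in each $\Sigma_r$-orbit of $\operatorname{ob}\mathcal O(r)$. By freeness, each word has exactly one representative in which $\theta$ is a chosen object. Using this representative, put
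$$P_u=\mathbb O\big([d_1]\sqcup\dots\sqcup[d_r]\big).$$
This is an $\mathcal O$-category by Lemma 2.2. It is the free algebra on $r$ simplices $e_1,\dots,e_r$ of dimensions $d_1,\dots,d_r$, which we call its *generators*. Let $t_i$ be the last vertex of $e_i$. We define an object and a homomorphism
$$p_u=\theta(t_1,\dots,t_r)\in\operatorname{ob}P_u,\qquad\qquad \xi_u:P_u\to X,\quad e_i\mapsto x_i .$$

**Definition 3.2.** The objects of the category $FX$ are the words in $X$. A morphism $u\to v$ is a pair $(f,\alpha)$ consisting of

- a homomorphism $f:P_u\to P_v$ with $\xi_vf=\xi_u$, and
- a morphism $\alpha:f(p_u)\to p_v$ in the category $P_v$.

Composition is $(g,\beta)\circ(f,\alpha)=(gf,\ \beta\circ g(\alpha))$.

The objects of $\mathcal O$ already act on words. To extend the action to morphisms, we observe that $u\mapsto P_u$ turns products of words into coproducts.

**Lemma 3.3.** *Let $w=\psi(u_1,\dots,u_k)$ with $\psi\in\operatorname{ob}\mathcal O(k)$. There is a unique family of homomorphisms $j_i:P_{u_i}\to P_w$ which maps the disjoint union of the sets of generators of the $P_{u_i}$ bijectively onto the set of generators of $P_w$ and satisfies*
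$$p_w=\psi(j_1p_{u_1},\dots,j_kp_{u_k}).\tag{1}$$
*This family exhibits $P_w$ as the coproduct of the algebras $P_{u_i}$, and $\xi_wj_i=\xi_{u_i}$. Moreover:*

- *(a) the family for $w=\mathrm{id}(w)$ is the identity;*
- *(b) for $\sigma\in\Sigma_k$, the family for $w=(\psi\sigma)(u_{\sigma(1)},\dots,u_{\sigma(k)})$ is $(j_{\sigma(1)},\dots,j_{\sigma(k)})$;*
- *(c) if $u_i=\phi_i(v_{i1},v_{i2},\dots)$ has the family $(j_{il})_l$, then $w=(\psi\circ(\phi_1\oplus\dots\oplus\phi_k))(v_{11},v_{12},\dots)$ has the family $(j_ij_{il})_{i,l}$.*

*Proof.* Substituting the chosen representatives of the $u_i$ into $\psi$ gives a representative of $w$. The permutation carrying it to the chosen representative of $w$ matches the generators of the $P_{u_i}$ with those of $P_w$. The resulting $j_i$ satisfy (1) and $\xi_wj_i=\xi_{u_i}$. They form a coproduct diagram because all these algebras are free on their generators.

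A second family would differ from the first by a permutation of the generators of $P_w$ which fixes $p_w=\theta(t_1,\dots,t_r)$. The $t_i$ are distinct and $\theta$ has trivial stabilizer, so this permutation is the identity.

The families listed in (a), (b) and (c) are bijective on generators. They satisfy the corresponding equation (1) by the algebra axioms in $P_w$. So these statements follow from uniqueness. ∎

**Proposition 3.4.** *$FX$ is an $\mathcal O$-category, and $F$ is a functor from algebras to $\mathcal O\text{-}\mathcal Cat$.*

*Proof.* Let $\gamma:\psi\to\psi'$ be a morphism in $\mathcal O(k)$ and let $(f_i,\alpha_i):u_i\to u_i'$, $1\le i\le k$, be morphisms in $FX$. Let $(j_i)$ and $(j_i')$ be the families for $w=\psi(u_1,\dots,u_k)$ and $w'=\psi'(u_1',\dots,u_k')$. We let $\gamma$ send these $k$ morphisms to the pair $(f,\alpha)$ determined by
$$fj_i=j_i'f_i,\qquad \alpha=\gamma(j_1'\alpha_1,\dots,j_k'\alpha_k).\tag{2}$$
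The second formula uses the action of $\mathcal O$ on $P_{w'}$. The equation $\xi_{w'}f=\xi_w$ holds on each summand of $P_w$. By (1), $\alpha$ has source $f(p_w)$ and target $p_{w'}$. So $(f,\alpha)$ is a morphism $w\to w'$.

This rule preserves identities. For composition, suppose that $\delta:\psi'\to\psi''$ and $(g_i,\beta_i):u_i'\to u_i''$ give $(g,\beta):w'\to w''$. Then $gfj_i=j_i''g_if_i$, and
$$\beta\circ g(\alpha)=\delta\big((j_i''\beta_i)_i\big)\circ\gamma\big((j_i''g_i\alpha_i)_i\big)=(\delta\gamma)\Big(\big(j_i''(\beta_i\circ g_i\alpha_i)\big)_i\Big).$$
Thus we have functors $\mathcal O(k)\times(FX)^k\to FX$.

The unit, equivariance and associativity axioms hold on objects by the definition of words. On the components $f$ they follow from (a), (b) and (c) of Lemma 3.3. On the components $\alpha$, the same three statements reduce them to the axioms for the action on $P_{w'}$.

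A homomorphism $h:X\to Y$ acts on words by replacing each $x_i$ by $h(x_i)$. This leaves $P_u$, $p_u$ and the $j_i$ unchanged, and replaces $\xi_u$ by $h\xi_u$. So $(f,\alpha)\mapsto(f,\alpha)$ defines a homomorphism $Fh:FX\to FY$, functorially in $h$. ∎

If the identity is the only operation of $\mathcal O$, then $FX=\Delta/X$.

## 4 Comparing algebras $X$ with $FX$

Consider an $n$-simplex of $FX$,
$$s=\Big(u_0\xrightarrow{(f_1,\alpha_1)}u_1\longrightarrow\cdots\xrightarrow{(f_n,\alpha_n)}u_n\Big).$$
Map each $p_{u_m}$ and each $\alpha_m$ into $P_{u_n}$ by the homomorphism $f_n\cdots f_{m+1}$. The images form a chain
$$\tilde s=\Big(f_n\cdots f_1(p_{u_0})\to f_n\cdots f_2(p_{u_1})\to\dots\to p_{u_n}\Big),$$
which is an $n$-simplex of $P_{u_n}$. We define
$$\varepsilon(s)=\xi_{u_n}(\tilde s)\in X_n .$$

**Proposition 4.1.** *The map $\varepsilon:FX\to X$ is a homomorphism of algebras, natural in $X$.*

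*Proof.* Let $a:[m]\to[n]$ be order preserving. The homomorphism $P_{u_{a(m)}}\to P_{u_n}$ given by $s$ carries $\widetilde{a^*s}$ to $a^*\tilde s$ and commutes with the maps to $X$. Hence $\varepsilon(a^*s)=a^*\varepsilon(s)$, so $\varepsilon$ is simplicial.

Let $s=\omega(s_1,\dots,s_k)$, where $\omega$ is an $n$-simplex of $\mathcal O(k)$ and the $s_i$ are $n$-simplices of $FX$. Let $w$ be the last vertex of $s$, with its family $(j_i)$. By (2), the homomorphisms occurring in $s$ are the coproducts of those occurring in the $s_i$. Applying them to equation (1) and to the formula for $\alpha$ in (2) gives
$$\tilde s=\omega(j_1\tilde s_1,\dots,j_k\tilde s_k)\quad\text{in }P_w.$$
Now apply the homomorphism $\xi_w$. By Lemma 3.3 we obtain $\varepsilon(s)=\omega(\varepsilon s_1,\dots,\varepsilon s_k)$.

Naturality follows from $\xi_{hu}=h\xi_u$. ∎

**Theorem 4.2.** *For every algebra $X$, the homomorphism $\varepsilon:FX\to X$ is a weak equivalence.*

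*Proof.* Define a functor $\iota:\Delta/X\to FX$ as follows. A simplex $x\in X_d$ goes to the word $[\mathrm{id};x]$, for which $P_{\iota x}=\mathbb O[d]$ and $p_{\iota x}=d$. A morphism $a:[d]\to[e]$ goes to the pair consisting of $\mathbb Oa$ and the arrow $a(d)\to e$ of $[e]\subset\mathbb O[e]$. By the definitions, $\varepsilon\iota=\lambda$. By 2.4(1) and 2.4(2), it therefore suffices to show that $\iota/v$ is contractible for each word $v$.

An object of $\iota/v$ consists of a simplex $x\in X_d$, a homomorphism $f:\mathbb O[d]\to P_v$ over $X$, and a morphism $\alpha:f(d)\to p_v$. Since $\mathbb O[d]$ is free, $f$ is the same as a functor $c:[d]\to P_v$. The condition that $f$ lie over $X$ says precisely that $x=\xi_v(c)$, so it determines $x$ and places no restriction on $c$. What remains is an arbitrary chain
$$c(0)\to\dots\to c(d)\xrightarrow{\ \alpha\ }p_v$$
in $P_v$, that is, a $d$-simplex of the slice category $P_v/p_v$.

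A morphism $(c,\alpha)\to(c',\alpha')$ in $\iota/v$ is a map $a:[d]\to[e]$ with $c=c'a$ and $\alpha=\alpha'\circ c'(a(d)\to e)$. These equations say that $a^*$ takes the second simplex of $P_v/p_v$ to the first. Hence
$$\iota/v\ \cong\ \Delta/(P_v/p_v).$$
By 2.4(1) this category is weakly equivalent to $P_v/p_v$, which is contractible because it has a terminal object. ∎

In particular $F$ preserves weak equivalences. We also obtain the passage from simplicial $\mathcal O$-categories to $\mathcal O$-categories.

**Corollary 4.3.** *For a simplicial $\mathcal O$-category $A_\bullet$ there is a natural weak equivalence of $B\mathcal O$-spaces $BF(\operatorname{diag}A_\bullet)\to|BA_\bullet|$.*

*Proof.* The diagonal of the bisimplicial set $A_\bullet$ is an algebra with realization $|BA_\bullet|$. Apply Theorem 4.2. ∎

## 5 From $B\mathcal O$-spaces to $\mathcal O$-categories

**Theorem 5.1.** *Let $\mathcal O$ be a $\Sigma$-free operad in $\mathcal Cat$. Then $\mathcal O\text{-}\mathcal Cat$ has a localization at the weak equivalences with small morphism sets, and $B$ induces an equivalence*
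$$\mathcal O\text{-}\mathcal Cat[\mathrm{we}^{-1}]\ \simeq\ B\mathcal O\text{-}\mathcal Top[\mathrm{we}^{-1}].$$

*Proof.* For a $B\mathcal O$-space $Y$, the singular complex $SY$ is an algebra by restriction along the operad map $\mathcal O\to S|\mathcal O|$. The unit $X\to S|X|$ and the counit $|SY|\to Y$ are homomorphisms, by naturality and the triangle identity. Put
$$\Phi=FS:B\mathcal O\text{-}\mathcal Top\to\mathcal O\text{-}\mathcal Cat.$$
Both $B$ and $\Phi$ preserve weak equivalences. Theorem 4.2 and 2.4(3) give natural weak equivalences
$$B\Phi Y=|FSY|\xrightarrow{|\varepsilon|}|SY|\to Y,\qquad\qquad A\xleftarrow{\ \varepsilon\ }FA\to FS|A|=\Phi BA\tag{3}$$
of $B\mathcal O$-spaces and of $\mathcal O$-categories respectively. So $B$ and $\Phi$ induce inverse equivalences of the localizations, provided these exist.

The localization $\ell:B\mathcal O\text{-}\mathcal Top\to\mathcal L$ exists by 2.4(4). That the other one then exists is a formal observation of Schlichtkrull and Solberg [SS, Proposition A.1], for which we include an argument. Let $\mathcal H$ have the $\mathcal O$-categories as objects and morphism sets $\mathcal H(A,A')=\mathcal L(BA,BA')$. Let $\kappa:\mathcal O\text{-}\mathcal Cat\to\mathcal H$ be the identity on objects and $\ell B$ on morphisms. It inverts weak equivalences.

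Suppose that a functor $E$ on $\mathcal O\text{-}\mathcal Cat$ inverts weak equivalences. Then $E\Phi=\bar E\ell$ for a functor $\bar E$ on $\mathcal L$, and (3) gives a natural isomorphism $\nu_A:E\Phi BA\to EA$. The formula $E'(h)=\nu_{A'}\circ\bar E(h)\circ\nu_A^{-1}$ defines a functor on $\mathcal H$ with $E'\kappa=E$.

For uniqueness of $E'$, it suffices to represent every morphism of $\mathcal H$ by a zigzag in $\mathcal O\text{-}\mathcal Cat$ whose backward arrows are weak equivalences. By (3) we need only treat morphisms $\Phi Y\to\Phi Y'$. The endofunctor of $\mathcal L$ induced by $B\Phi$ is isomorphic to the identity, hence full. So every such morphism is represented by the image under $\Phi$ of a zigzag from $Y$ to $Y'$. Thus $\kappa$ is a localization. ∎

**Remark 5.2.** The operads for $n$-fold monoidal, strict braided monoidal and permutative categories are $\Sigma$-free. The applications to $E_n$-spaces and iterated loop spaces in [FSV2, Section 11] are deduced from Theorem 5.1 by change of operads and group completion in $\mathcal Top$, and those deductions are unchanged.

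## 6 Rectifying $\widehat{\mathcal O}$-categories

Weak product algebras can now be rectified in simplicial sets and the result lifted to $\mathcal Cat$. Here we use three more standard facts about simplicial sets (see [GJ]):

- weak equivalences are stable under pullback along Kan fibrations;
- the diagonal takes degreewise weak equivalences of bisimplicial sets to weak equivalences;
- $E\times_\Gamma-$ preserves weak equivalences when the group $\Gamma$ acts freely on $E$.

**6.1 The category of operators.** Let $\Pi$ have the objects $n\ge0$, with $\Pi(m,k)$ the set of injections $\{1,\dots,k\}\to\{1,\dots,m\}$. For $\mathbf k=(k_1,\dots,k_n)$ write $\mathcal O(\mathbf k)=\prod\mathcal O(k_i)$, $\Sigma_{\mathbf k}=\prod\Sigma_{k_i}$ and $|\mathbf k|=\sum k_i$. The *category of operators* $\widehat{\mathcal O}\supset\Pi$ is the $\mathcal Cat$-enriched category with
$$\widehat{\mathcal O}(m,n)=\coprod_{\mathbf k\in\mathbb N^n}\mathcal O(\mathbf k)\times_{\Sigma_{\mathbf k}}\Pi(m,|\mathbf k|).$$
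A morphism selects some of $m$ variables and applies $n$ operations to consecutive blocks of them. Composition is substitution.

An *$\widehat{\mathcal O}$-diagram* is an enriched functor from $\widehat{\mathcal O}$ to simplicial sets. It is an *$\widehat{\mathcal O}$-category* if its values are categories. As in 2.1, these form a full subcategory $\mathcal Cat^{\widehat{\mathcal O}}$. Weak equivalences of diagrams are defined objectwise.

A simplicial set $X$ gives a $\Pi$-diagram $\widehat X(n)=X^n$, which is an $\widehat{\mathcal O}$-diagram if $X$ is an algebra. A diagram $G$ on $\Pi$ or $\widehat{\mathcal O}$ is *special* if the projections define a weak equivalence $G(n)\to G(1)^n$ for each $n\geq 0$.

**Lemma 6.2.** *For each $\widehat{\mathcal O}$-diagram $Z$ there are an $\widehat{\mathcal O}$-category $F'Z$ and a weak equivalence $F'Z\to Z$, both natural in $Z$.*

*Proof.* We use the construction of Section 3 with words of one letter. An object of $F'Z(n)$ is a pair $u=(\phi,x)$ with $\phi\in\operatorname{ob}\widehat{\mathcal O}(m,n)$ and $x\in Z(m)_d$, for some $m$ and $d$. Put
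$$P_u=\widehat{\mathcal O}(m,-)\times[d],\qquad p_u=(\phi,d)\in\operatorname{ob}P_u(n).$$
Let $\xi_u:P_u\to Z$ correspond to $x$ under the Yoneda lemma. Morphisms are pairs $(f,\alpha)$ as in Definition 3.2, with $f$ a map of diagrams over $Z$ and $\alpha$ in $P_v(n)$.

Objects $\psi$ and morphisms $\gamma$ of $\widehat{\mathcal O}(n,n')$ act by $\psi(\phi,x)=(\psi\phi,x)$ and $\gamma(f,\alpha)=(f,\gamma(\alpha))$. This is formula (2) with $k=1$ and $j_1$ the identity. The computations in Propositions 3.4 and 4.1 therefore show that $F'Z$ is an $\widehat{\mathcal O}$-category and that the formula for $\varepsilon$ defines a natural map of diagrams.

Define $\iota:\Delta/Z(n)\to F'Z(n)$ by $\iota(x)=(\mathrm{id}_n,x)$, and on morphisms as before. Again $\varepsilon\iota=\lambda$. Maps $\widehat{\mathcal O}(n,-)\times[d]\to P_v$ are the same as functors $[d]\to P_v(n)$. So, as in Theorem 4.2, $\iota/v\cong\Delta/(P_v(n)/p_v)$ is contractible, and $\varepsilon$ is a weak equivalence. ∎

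The proof of the next lemma is the bar construction argument of May and Thomason [MT].

**Lemma 6.3.** *For each $\widehat{\mathcal O}$-diagram $G$ there are an algebra $X$, which is a Kan complex, and maps of $\widehat{\mathcal O}$-diagrams $\widehat X\leftarrow Q\to G$, all natural in $G$. The right map is a weak equivalence, and so is the left map if $G$ is special.*

*Proof.* The free $\widehat{\mathcal O}$-diagram on a $\Pi$-diagram $Y$ is
$$TY(n)=\widehat{\mathcal O}(-,n)\otimes_\Pi Y=\coprod_{\mathbf k\in\mathbb N^n}\mathcal O(\mathbf k)\times_{\Sigma_{\mathbf k}}Y(|\mathbf k|).$$
For an algebra $A$, maps $TY\to\widehat A$ correspond to $\Pi$-maps $Y\to\widehat A$, hence to simplicial maps $Y(1)\to A$, hence to homomorphisms $\mathbb O(Y(1))\to A$. So there is a universal map
$$\eta:TY\to\widehat{\mathbb O(Y(1))}$$
from $TY$ to the diagram of an algebra. On the summand $\mathbf k$ it is induced by the projections $Y(|\mathbf k|)\to Y(1)^{|\mathbf k|}$. If $Y$ is special, then $\eta$ is a weak equivalence by $\Sigma$-freeness, and consequently $TY$ is special.

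Let $C_q=T^{q+1}G$ be the standard simplicial resolution of $G$, with forgetful functors omitted, and put $Q=\operatorname{diag}C_\bullet$. The augmentation has an extra degeneracy after restriction to $\Pi$, so $Q\to G$ is a weak equivalence.

By universality of $\eta$, the algebras $A_q=\mathbb O((T^qG)(1))$ form a simplicial algebra and $\eta:C_\bullet\to\widehat{A_\bullet}$ is a simplicial map. If $G$ is special, so is each $T^qG$, and this map is a weak equivalence in each degree. Take $X=S|\operatorname{diag}A_\bullet|$, and compose $\operatorname{diag}\eta$ with the unit. ∎

**Theorem 6.4.** *There are functors $R:\mathcal Cat^{\widehat{\mathcal O}}\to\mathcal O\text{-}\mathcal Cat$ and $W:\mathcal Cat^{\widehat{\mathcal O}}\to\mathcal Cat^{\widehat{\mathcal O}}$, and natural maps of $\widehat{\mathcal O}$-categories*
$$\widehat{RG}\longleftarrow WG\longrightarrow G.$$
*The right map is always a weak equivalence. The left map is a weak equivalence if $G$ is special.*

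*Proof.* Let $U\to K\leftarrow V$ be simplicial maps, with $K$ a Kan complex and $V\to K$ a weak equivalence. Then both maps
$$U\times_KK^{[1]}\times_KV\to U\times_KK^{[1]}\to U$$
are weak equivalences. Indeed, the first is the pullback of $U\times V\to U\times K$ along a Kan fibration, and the second is a pullback of a trivial fibration $K^{[1]}\to K$.

Now take $X$ and $Q$ from Lemma 6.3 and put
$$RG=FX,\qquad Z=Q\times_{\widehat X}\widehat{X^{[1]}}\times_{\widehat X}\widehat{FX},\qquad WG=F'Z,$$
where $\mathcal O$ acts pointwise on the path space $X^{[1]}$. By Theorem 4.2 and the preceding paragraph, $Z\to Q$ is a weak equivalence. By symmetry and Lemma 6.3, so is $Z\to\widehat{FX}$ when $G$ is special. By Lemma 6.2, the composites $WG\to Z\to\widehat{RG}$ and $WG\to Z\to Q\to G$ have the required properties. They are maps of $\widehat{\mathcal O}$-categories because these form a full subcategory. ∎
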